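\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Graded manifolds of arbitrary degree and multiple vector bundles}
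\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\Z$-graded manifolds, with coordinates of arbitrary positive and negative degrees, are equivalent to \emph{towers} of ordinary multiple vector bundles. This extends Jotz Lean's equivalence of N-manifolds of degree $2$ with metric double vector bundles, and its known generalisation to N-manifolds of degree $n$. Homological vector fields, Poisson brackets of every degree and their compatibility are described on the tower.

For an N-manifold of degree $n$, a single symmetric $n$-fold vector bundle $E$ suffices. Lie $n$-algebroids are equivalent to integrable $(n+1)$-ary relations on $TE$, which we call \emph{flips}. Poisson and symplectic Lie $n$-algebroids correspond to coisotropic and Lagrangian flips. This extends the degree $2$ dictionary to all $n$.

We also describe N-manifolds of degree $n$ by \emph{metric $n$-fold vector bundles}. For $n\geq3$ a flip cannot be replaced by a natural linear Courant algebroid structure on the metric bundle with the expected anchor.
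\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Graded manifolds give short descriptions of structures that are complicated in classical terms. For instance, Courant algebroids are symplectic N-manifolds of degree $2$ with a compatible homological vector field \cite{Ro02}. The reverse translation is called geometrisation. It asks which objects of ordinary differential geometry correspond to a general graded manifold and to the structures on it.

In degree $2$ the answer is known. Jotz Lean \cite{JL15,JL18} proved that N-manifolds of degree $2$ are equivalent to metric double vector bundles; see also \cite{dC15}. Building on Li-Bland's thesis \cite{LB12}, she derived from this the middle column of Table \ref{table}.

\subsubsection*{Higher degrees}
Heuer and Jotz \cite{HJ23} proved that N-manifolds of degree $n$ are equivalent to \emph{symmetric $n$-fold vector bundles}. Related results and other proofs are in \cite{BGR16,Vi19,Vi24,GGR25}, and a description by coalgebra bundles is in \cite{BCM}. These results require all degrees to be non-negative. They also concern only the first row of the table. Its extension to higher degrees is asked for in \cite{Vi19}, and \cite{HJ23} names the geometrisation of Lie $n$-algebroids and of their Poisson and symplectic structures as the next goal. Lie $n$-algebroids have been described by multibrackets after a choice of splitting \cite{BP13}, by derived brackets of graded vector fields \cite{Vo10}, and for $n=3$ by a categorification of VB-Courant algebroids \cite{Sh20}.

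We remove the restriction on the degrees, and we fill in the table for every $n$.

\begin{table}[h]
\caption{The dictionary. Here $E$ is a symmetric $n$-fold vector bundle.}\label{table}
\small
\begin{tabular}{|p{3.3cm}|p{3.5cm}|p{4.5cm}|}
\hline
Graded object & $n=2$ & Any $n$\\ \hline
$[n]$-manifold & metric double vector bundle & $E$ \cite{HJ23}, or a metric $n$-fold vector bundle (Theorem \ref{thm_metric})\\ \hline
Poisson $[n]$-manifold & metric VB-algebroid & linear Poisson structure on $E$ (Theorem \ref{thm_poisson})\\ \hline
Lie $n$-algebroid & VB-Courant algebroid & integrable flip on $E$ (Theorem \ref{thm_flip})\\ \hline
Poisson Lie $n$-algebroid & LA-Courant algebroid & both, with the flip coisotropic (Theorem \ref{thm_PQ})\\ \hline
symplectic Lie $n$-algebroid & tangent double of a Courant algebroid & both, with $E$ symplectic and the flip Lagrangian (Theorem \ref{thm_PQ})\\ \hline
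\end{tabular}
\end{table}

\subsubsection*{Towers}
Our main result, Theorem \ref{main}, covers all $\Z$-graded manifolds. The classical object is a family of multiple vector bundles whose vector bundle structures are labelled as positive or negative. Exchanging two structures with the same sign acts by $-1$ on their core. The core of two structures with opposite signs is a tangent bundle. This second condition has no counterpart in the N-graded case. It is what produces the formal power series in the structure sheaf. Every row of the table has a version for towers, with Poisson brackets of any degree.

\subsubsection*{Flips}
A Lie algebroid structure on $A$ is encoded by a relation $\Pi_A\subseteq TA\times TA$ that generalises the canonical involution of $TTM$ \cite{GU99,LB12}. The Jacobi identity then becomes a Yang--Baxter type condition \cite{BM19,Ma23}. We show that a Lie $n$-algebroid is encoded by a relation in $(TE)^{n+1}$. It is defined without gradings or splittings, and the condition $\Q^2=0$ says that it can be prolonged to second order.

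\subsubsection*{Methods}
We evaluate graded manifolds on Grassmann algebras. For supermanifolds this idea is due to Schwarz and A.~Voronov; see \cite{BCF09,BIP20} for the resulting embedding theorems and \cite{Sc18} for the link with multilinear bundles. The point here is that the essential image, and the structures on it, can be characterised by a few conditions on multiple vector bundles. We also use the transgression of brackets from \cite{AKSZ}, and the standard interpretation of a homological vector field as an action of the odd line.

\subsection*{Outline and main results}
\paragraph{\textbf{Section \ref{sec_back}}} We fix the background and identify graded polynomials with equivariant multilinear functions.
\paragraph{\textbf{Section \ref{sec_tower}}} We prove the equivalence of $\Z$-graded manifolds with towers. We then recall the N-graded case and give its metric form.
\paragraph{\textbf{Section \ref{sec_poisson}}} Graded Poisson brackets are identified with linear Poisson structures.
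\paragraph{\textbf{Section \ref{sec_Q}}} Homological vector fields are identified with flat shifts on towers, and with integrable flips in the N-graded case. We show that VB-Courant algebroids do not generalise literally.
\paragraph{\textbf{Section \ref{sec_PQ}}} The compatibility of the two structures is shown to be a coisotropy condition.

\subsection*{Notation and conventions}
Manifolds and vector bundles are smooth, of constant finite dimension and rank. A metric on a vector bundle is a non-degenerate symmetric bilinear form. We write $\un n=\{1,\ldots,n\}$, and $K\sm ij$ for $K\sm\{i,j\}$. The canonical involution of $TTX$ is $\kappa$. A function $\phi$ on $X$ gives two functions on $TX$: its pullback, again written $\phi$, and its differential $\dot\phi$. The \textbf{tangent lift} of a Poisson structure on $X$ is given by
\[
\{\dot\phi,\dot\psi\}_T=\{\phi,\psi\}\dot{\ },\qquad \{\dot\phi,\psi\}_T=\{\phi,\psi\},\qquad \{\phi,\psi\}_T=0.
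\]

\section{Background and definitions on multiple vector bundles and graded manifolds}\label{sec_back}

\subsection{Multiple vector bundles}
Let $K$ be a finite set. A \textbf{$K$-fold vector bundle} is a manifold $E$ with vector bundle structures, indexed by $i\in K$, whose scalar multiplications $h^i_t$ commute. A morphism is a smooth map commuting with all $h^i_t$. For $I\subseteq K$, the \textbf{face} $E^I$ is the image of $\pr_I=\prod_{k\notin I}h^k_0$. The base is $M=E^\emptyset$.

By \cite{GR09}, over small open subsets of $M$ there are charts consisting of coordinates on $M$ and fibre coordinates $z_I$, several for each non-empty $I\subseteq K$. Here $z_I$ has weight $1$ under $h^i$ for $i\in I$, and weight $0$ otherwise. A function is \textbf{multilinear} if it has weight $1$ under each $h^i$. It is then a $C^\infty(M)$-combination of monomials $z_{I_1}\cdots z_{I_r}$ whose \textbf{blocks} $I_s$ partition $K$. A function of negative weight under some $h^i$ is zero.

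The \textbf{core} $C_{ij}=\{e\mid h^i_0e=h^j_0e\}$ is cut out by the $z_I$ for which $I$ contains exactly one of $i,j$. On it, $h^i=h^j$. The \textbf{building bundle} $E_I\to M$ is cut out by the $z_J$ with $J\neq I$. Morphisms are triangular in these charts. So a morphism over a diffeomorphism is invertible if it is bijective on all building bundles.

\subsection{Graded manifolds and their Grassmann points}
We use $\Z$-graded manifolds as in \cite{Vy22}. Such a manifold $\M=(M,\A)$ has finitely many local coordinates $y^a$ of degrees $|y^a|\in\Z$, with parity given by the degree. Those of degree $0$ are also written $x^j$. A function of degree $d$ is a formal power series in the other coordinates, with coefficients smooth in $x$, all of whose monomials have degree $d$. Morphisms and derivations are locally determined by their values on the coordinates. These values can be prescribed freely, subject to the degrees and to the range of $x$.

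An \textbf{N-manifold} has only coordinates of non-negative degree, and an \textbf{$[n]$-manifold} only coordinates of degrees $0,\ldots,n$. A \textbf{homological vector field} is a derivation $\Q$ of degree $1$ with $\Q^2=0$. A \textbf{Lie $n$-algebroid} is an $[n]$-manifold with a homological vector field.

A \textbf{signed set} is a finite set $K=K_+\sqcup K_-$. Its \textbf{type} is $(\#K_+,\#K_-)$, and $\deg K=\#K_+-\#K_-$. It is \textbf{pure} if $K_+$ or $K_-$ is empty. Maps of signed sets preserve signs, and $S_K$ is the group of such permutations. A set without specified signs is taken to be positive.

Let $\Lambda_K$ be the Grassmann algebra on generators $\theta_i$, $i\in K$, of degree $1$ for $i\in K_+$ and $-1$ for $i\in K_-$. We write $\theta_I$ for the product of the $\theta_i$, $i\in I$, in a chosen order. Let $h^i_t$ be the endomorphism of $\Lambda_K$ that multiplies $\theta_i$ by $t$. Let $G_K$ be the monoid generated by these maps and by $S_K$.

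A \textbf{$\Lambda_K$-point} of $\M$ is a degree preserving unital algebra morphism $p$ from a stalk of $\A$ to $\Lambda_K$. For a homogeneous function $f$ we write
\[
\hat f(p)=p(f)=\sum_{\deg I=|f|}f_I(p)\,\theta_I .
\]
The $\Lambda_K$-points form a manifold $\M(\Lambda_K)$ with coordinates $y^a_I$, $\deg I=|y^a|$. The monoid $G_K$ acts on it, and the $h^i_t$ make it a $K$-fold vector bundle with base $M$. A tangent vector at $p$ is a derivation $v\colon\A\to\Lambda_K$ of degree $0$ along $p$.

A monomial in the coordinates of non-zero degree has \textbf{type} $(k,l)$ if the positive degrees of its factors add up to $k$ and the negative ones to $-l$. There are finitely many monomials of each type. A \textbf{polynomial of type $(k,l)$} is a combination of them with coefficients smooth in $x$.

\begin{lemma}\label{lem_pure}
Fix a chart and a signed set $I$ of type $(k,l)$. If $f$ is a polynomial of type $(k,l)$, then $f_J=0$ whenever $\#J_+<k$ or $\#J_-<l$. The map $f\mapsto f_I\theta_I$ is a bijection from these polynomials onto the $S_I$-equivariant multilinear maps $\M(\Lambda_I)\to\R\theta_I$ in which only coordinates $y^a_J$ with $J$ pure occur.
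\end{lemma}
\begin{proof}
Let $f=c(x)y^{a_1}\cdots y^{a_r}$. In $p(f)$, the factor $y^{a_s}$ uses at least $|y^{a_s}|$ positive indices if its degree is positive, and at least $-|y^{a_s}|$ negative ones otherwise. This gives the first claim. It also gives
\[
f_I\theta_I=c(x_\emptyset)\sum y^{a_1}_{J_1}\theta_{J_1}\cdots y^{a_r}_{J_r}\theta_{J_r},
\]
where the sum is over the ordered partitions of $I$ into pure blocks with $\deg J_s=|y^{a_s}|$. The group $S_I$ permutes the summands transitively. Hence the average of any summand is a multiple of $f_I\theta_I$, which proves surjectivity.

For injectivity, fix one monomial and one such partition. Set $p(x)=x(m)$ for some $m\in M$, and $p(y^a)=\sum_{a_s=a}\theta_{J_s}$. Then $p$ sends our monomial to a non-zero multiple of $\theta_I$. Any other monomial of the same type contains some $y^a$ to a higher power, and is sent to $0$.
\end{proof}

\begin{corollary}\label{cor_key}
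Let $\M$ be an N-manifold, $K$ a positive set and $d\leq\#K$. Then $f\mapsto\hat f$ is a bijection from the functions of degree $d$ on $\M$ to the smooth $G_K$-equivariant maps $\M(\Lambda_K)\to\Lambda_K^d$.
\end{corollary}
\begin{proof}
The claim is local. An equivariant map is determined by its $\theta_I$-term for one $I$ with $\#I=d$. This term is an $S_I$-equivariant multilinear map on the face $\M(\Lambda_I)$, so Lemma \ref{lem_pure} applies.
\end{proof}

\section{Graded manifolds and towers of multiple vector bundles}\label{sec_tower}

\subsection{Towers}
\begin{definition}\label{def_tower}
A \textbf{tower} $\E$ assigns a $K$-fold vector bundle $E^K$ to each signed set $K$. To each injection $I\to K$ it assigns, functorially, an isomorphism of $E^I$ onto the corresponding face of $E^K$. For $i\in K_+$ and $j\in K_-$ it is equipped with a diffeomorphism
\[
\tau_{ij}\colon TE^{K\sm ij}\to C_{ij}\subseteq E^K .
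\]
The following conditions are required.
\begin{enumerate}
\item[(T1)] If $i,j$ have the same sign, the transposition $(i\,j)$ acts on $C_{ij}$ as $h^i_{-1}$.
\item[(T2)] The maps $\tau_{ij}$ are natural with respect to injections. They restrict to the inclusion of the face on the zero section. They turn the scalar multiplication of tangent vectors into $h^i_t$, and $Th^k_t$ into $h^k_t$ for $k\neq i,j$.
\item[(T3)] $\tau_{ij}\circ T\tau_{kl}=\tau_{kl}\circ T\tau_{ij}\circ\kappa$ on $TTE^{K\sm ijkl}$, for distinct $i,k\in K_+$ and $j,l\in K_-$.
\item[(T4)] The building bundle $E_I$ is zero for all sufficiently large pure $I$.
\end{enumerate}
A morphism of towers is a natural family of morphisms of multiple vector bundles that commutes with the maps $\tau_{ij}$.
\end{definition}

\begin{example}
A $\Z$-graded manifold defines a tower $\E(\M)$ with $E^K=\M(\Lambda_K)$. For $v\in T_pE^{K\sm ij}$ we set $\tau_{ij}(v)=p+\theta_i\theta_jv$. This is a $\Lambda_K$-point, because $\theta_i\theta_j$ has degree $0$ and square $0$. The axioms are immediate in the coordinates $y^a_I$.
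\end{example}

\begin{theorem}\label{main}
The functor $\M\mapsto\E(\M)$ is an equivalence from the category of $\Z$-graded manifolds to the category of towers.
\end{theorem}

\subsection{Functions on a tower}
A \textbf{function of degree $d$} on a tower is a family of smooth maps $F_K\colon E^K\to\Lambda_K^d$ that commutes with injections and with all $h^i_t$, and satisfies
\[
F_K(\tau_{ij}v)=F_{K\sm ij}(p)+\theta_i\theta_j\dot F_{K\sm ij}(v)\qquad\text{for }v\in T_pE^{K\sm ij}.
\]
Let $F^\tp_I$ be the $\theta_I$-term of $F_I$. By homogeneity $F_K=\sum_{I\subseteq K}F^\tp_I\circ\pr_I$, and the summands in which $I$ contains exactly one of $i,j$ vanish on $C_{ij}$. So a function is the same as a family of multilinear maps $F_I^\tp\colon E^I\to\R\theta_I$, $\deg I=d$, which is natural under bijections and satisfies
\begin{equation}\label{eq_top}
F^\tp_I\circ\tau_{ij}=\theta_i\theta_j\dot F^\tp_{I\sm ij}.
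\end{equation}

\begin{lemma}\label{lem_extend}
Let $I_0$ be pure. Every $S_{I_0}$-equivariant multilinear map $E^{I_0}\to\R\theta_{I_0}$ is the component $F^\tp_{I_0}$ of a function of degree $\deg I_0$.
\end{lemma}
\begin{proof}
We construct $F^\tp_I$ by induction on $\#I$. For $I$ not pure, \eqref{eq_top} prescribes a multilinear map $F_{ij}$ on each core $C_{ij}$ with $i\in I_+$ and $j\in I_-$. The group $S_I$ permutes these maps. We check that they agree on pairwise intersections.

Let $i,j,k,l$ be distinct. By (T2), $C_{ij}\cap C_{kl}$ is the image of $\tau_{ij}\circ T\tau_{kl}$. By induction, $F_{ij}\circ\tau_{ij}\circ T\tau_{kl}$ is $\theta_i\theta_j\theta_k\theta_l$ times the second differential of $F^\tp_{I\sm ijkl}$. The second differential is $\kappa$-invariant, so (T3) gives $F_{ij}=F_{kl}$ on the intersection.

Now let $e\in C_{ij}\cap C_{kj}$ and $\sigma=(i\,k)$. Then $e\in C_{ik}$, so $\sigma e=h^i_{-1}e$ by (T1). Hence
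\[
-F_{kj}(e)=F_{kj}(\sigma e)=\sigma F_{ij}(e)=-F_{ij}(e).
\]
The case of a common positive index is the same.

In a chart, restriction to $C_{ij}$ keeps exactly the monomials in which $i$ and $j$ lie in the same block. We have just shown that two of the $F_{ij}$ give the same coefficient to each monomial they share. So they have a common multilinear extension over the chart. A partition of unity on $M$ gives a global extension. Averaging over $S_I$ makes it equivariant and does not change its restrictions to the cores. Finally we transport it to all signed sets of the same type.
\end{proof}

\begin{lemma}\label{lem_functions}
The map $f\mapsto\hat f$ is a bijection from the functions of degree $d$ on $\M$ to the functions of degree $d$ on $\E(\M)$.
\end{lemma}
\begin{proof}
We work in a chart. A function of degree $d$ on $\M$ is an arbitrary series $\sum_kf^{(k)}$, where $f^{(k)}$ is a polynomial of type $(k,k-d)$. By Lemma \ref{lem_pure}, the first non-zero $f^{(k)}$ gives a non-zero component of $\hat f$. So the map is injective.

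Let $F$ be a function on $\E(\M)$ with $F^\tp_J=0$ for $\#J_+<k$, and let $I$ have type $(k,k-d)$. By \eqref{eq_top}, $F^\tp_I$ vanishes on all $C_{ij}$ with $i\in I_+$ and $j\in I_-$. So all blocks of its monomials are pure. By Lemma \ref{lem_pure} there is $f^{(k)}$ such that the components of $F-\hat f^{(k)}$ vanish for $\#J_+\leq k$. Induction on $k$ gives a series $f$ with $\hat f=F$.
\end{proof}

\subsection{Equivalence of categories}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal U$ be a graded coordinate domain. A morphism from a tower to $\E(\mathcal U)$ is the same as a list of functions on the tower, one for each coordinate and of the same degree, such that those of degree $0$ map $M$ into the base of $\mathcal U$. By Lemma \ref{lem_functions}, morphisms $\E(\M)\to\E(\mathcal U)$ therefore correspond bijectively to morphisms $\M\to\mathcal U$. Morphisms of both kinds are local on the base, so the functor is fully faithful.

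Now let $\E$ be any tower, and let $U\subseteq M$ be a small coordinate domain. For each $d\neq0$ choose a pure set $I$ of degree $d$ and a frame of $E_I^*$ over $U$. By (T4) this gives finitely many sections. Extend each of them to a multilinear function on $E^I$, multiply by $\theta_I$, and average over $S_I$. By (T1), $S_I$ acts on $E_I$ by the sign, as it does on $\theta_I$. So averaging does not change the restriction to $E_I$.

Lemma \ref{lem_extend} extends these maps, and the coordinates on $U$, to functions on $\E|_U$. They define a morphism $\E|_U\to\E(\mathcal U)$, where $\mathcal U$ is a domain over $U$. It is bijective on $E_I$ for $I$ pure. If $I$ contains a positive $i$ and a negative $j$, then $\tau_{ij}$ identifies $E_I$ with the top building bundle of $TE^{I\sm ij}$. This is canonically $E_{I\sm ij}$, or $TM$ if $I=\{i,j\}$. By induction our morphism is bijective on all building bundles, hence an isomorphism.

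By full faithfulness, the transition maps between these local isomorphisms come from a cocycle of isomorphisms of graded domains. Gluing gives $\M$ with $\E(\M)\simeq\E$.
\end{proof}

\begin{remark}
No bounded part of the tower suffices. Take coordinates $y,z$ of degrees $2,-2$. By Lemma \ref{lem_pure}, the automorphism $y\mapsto y+y^{N+1}z^N$, $z\mapsto z$ acts trivially on $E^K$ for $\#K<4N+2$.
\end{remark}

\subsection{$[n]$-manifolds and symmetric $n$-fold vector bundles}
A \textbf{symmetric $n$-fold vector bundle} is an $\un n$-fold vector bundle $E$ with an action of $S_n$ such that $\sigma h^i_t=h_t^{\sigma(i)}\sigma$ and (T1) holds. Morphisms are required to be equivariant. We follow the name used in \cite{HJ23}; in \cite{GGR25} these bundles are called skew-symmetric.

\begin{theorem}[Heuer--Jotz \cite{HJ23}]\label{thm_HJ}
The categories of $[n]$-manifolds and of symmetric $n$-fold vector bundles are equivalent.
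\end{theorem}

We need the equivalence to be given by $\M\mapsto\M(\Lambda_{\un n})$, and the proof above shows this. By (T1), permutations that fix $I$ pointwise act trivially on $E^I$. So an $S_I$-equivariant multilinear map $E^I\to\R\theta_I$ extends to a $G_{\un n}$-equivariant map $E\to\Lambda_{\un n}^{\#I}$. This replaces Lemma \ref{lem_extend}, and Corollary \ref{cor_key} replaces Lemma \ref{lem_functions}.

The same observation lets us define $E^K$ for any positive set with $\#K\leq n$, as a relabelled face of $E$. For larger $K$, let $E^K$ be the space of families $e_I\in E^I$, for $I\subseteq K$ and $\#I\leq n$, that are compatible with the projections. If $E=\M(\Lambda_{\un n})$, then $E^K=\M(\Lambda_K)$, because every coordinate $y^a_I$ has $\#I\leq n$.

\subsection{Metric $n$-fold vector bundles}
This subsection generalises the original, metric form of the degree $2$ theorem. It is used later only in \S\ref{sec_nogo}.

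\begin{definition}
A \textbf{symmetric metric} on a symmetric $m$-fold vector bundle $F$, $m\geq1$, is a metric $g$ on $F\to F^{\un{m-1}}$ such that
\begin{enumerate}
\item[(M1)] $h^i_t$ multiplies $g$ by $t$ for $i<m$, and $\sigma\in S_{m-1}$ multiplies $g$ by $\sgn\sigma$;
\item[(M2)] if $m\geq2$, then $g(e,e)=0$ for each $e$ fixed by the transposition $(m-1\ m)$.
\end{enumerate}
A \textbf{metric $n$-fold vector bundle} is a symmetric $(n-1)$-fold vector bundle with a symmetric metric $g$ and one more vector bundle structure $h^0$. The maps $h^0_t$ are required to commute with $G_{\un{n-1}}$ and to multiply $g$ by $t$.
\end{definition}

For $n=2$ this is a metric double vector bundle in the sense of \cite{JL15}. A \textbf{symplectic $[n]$-manifold} is an $[n]$-manifold with a symplectic form of weight $n$, or equivalently a non-degenerate Poisson bracket of degree $-n$ \cite{Ro02}.

\begin{theorem}\label{thm_metric}
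Let $n\geq2$, and take isomorphisms as the arrows in each category.
\begin{enumerate}
\item Symplectic $[n]$-manifolds are equivalent to symmetric $(n-1)$-fold vector bundles with a symmetric metric.
\item $[n]$-manifolds are equivalent to metric $n$-fold vector bundles. The one associated to $\M$ is the dual of $\M(\Lambda_{\un n})\to\M(\Lambda_{\un{n-1}})$.
\end{enumerate}
\end{theorem}

For $n=2$, part (1) is Roytenberg's classification \cite{Ro02}, and Step 2 below extends his construction. By part (2), non-invertible morphisms of $[n]$-manifolds correspond to the relations dual to morphisms of symmetric $n$-fold vector bundles, as in \cite{JL15}.

\begin{proof}
\emph{Step 1: metrics are vertical symplectic forms.} Put $m=n-1$ and write $F=\F(\Lambda_{\un m})$ for an $[m]$-manifold $\F$ over $M$. Vertical forms on $\F\to M$ are functions on an N-manifold $V\F$ with coordinates $x$, $y^a$ and $\delta y^a$. Here $|y^a|>0$, $|\delta y^a|=|y^a|-1$, and $\delta$ is the vertical differential. The formula $e(f)=\tilde e(f)+\theta_m\tilde e(\delta f)$ identifies points $e\in F$ with $\Lambda_{\un{m-1}}$-points $\tilde e$ of $V\F$.

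By Corollary \ref{cor_key}, symmetric bilinear forms $g$ satisfying (M1) correspond to vertical $2$-forms $\omega_v=\sum\omega_{ab}\,\delta y^a\delta y^b$ with $|\omega_{ab}|=n-|y^a|-|y^b|$. The correspondence is
\[
\tilde e(\omega_v)=g(e,e)\,\theta_{\un{m-1}}.
\]
By homogeneity, $g$ is non-degenerate if and only if it is so over $M$. There it pairs the coordinates $(\delta y^a)_I$ and $(\delta y^b)_J$ only for complementary $I,J$, through the coefficients $\omega_{ab}$ of degree $0$. So $g$ is non-degenerate if and only if $\omega_v$ is.

For $m\geq 2$, the fixed points of $(m-1\ m)$ are the points $e=p+(\theta_{m-1}+\theta_m)\lambda$, where $q=(p,\lambda)$ is any $\Lambda_{\un{m-2}}$-point of $V\F$. For these, $\tilde e=q+\theta_{m-1}\,q\circ\delta$, as one checks on $y^a$ and $\delta y^a$. Since $q(\omega_v)=0$ for degree reasons, we get $\tilde e(\omega_v)=\theta_{m-1}q(\delta\omega_v)$. By Corollary \ref{cor_key}, (M2) is thus equivalent to $\delta\omega_v=0$. For $m=1$ this equation holds automatically.

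\emph{Step 2: proof of (1).} Now let $\delta$ be the full de Rham differential, and give $\delta y$ the weight $|y|$. Let $\iota$ be contraction with the Euler vector field. Then $\iota^2=0$, and $\delta\iota+\iota\delta$ is multiplication by the weight.

Let $(\cN,\omega)$ be a symplectic $[n]$-manifold, with coordinates $x^j$, $y^a$ and $z^k$ of degrees $0$, $1,\ldots,n-1$ and $n$. The $x^j$ and $y^a$ define an $[m]$-manifold $\F$. Each term of $\omega$ containing $z$ or $\delta z$ also contains $\delta x$. So setting $\delta x=0$ gives a closed non-degenerate vertical form $\omega_v$ on $\F$.

Conversely, given $(\F,\omega_v)$, put $\alpha_v=\iota\omega_v/n=\sum\alpha_a\delta y^a$. Write the Liouville form of $T^*[n]\F$ as $\sum\zeta_j\delta x^j+\sum\eta_a\delta y^a$. Let $\cN'$ be the submanifold of covectors that restrict to $\alpha_v$ on the fibres of $\F\to M$. It is given by $\eta_a=\alpha_a$ and has coordinates $x,y,\zeta$. The differential of the Liouville form is symplectic on $\cN'$ and induces $\omega_v$.

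Suppose that $(\F,\omega_v)$ comes from $(\cN,\omega)$. Then $\alpha=\iota\omega/n$ satisfies $\delta\alpha=\omega$ and $\iota\alpha=0$. The second equation forces the coefficients of the $\delta z^k$, which have degree $0$, to vanish. So $\alpha=\sum c_j\delta x^j+\sum\alpha_a\delta y^a$ defines a morphism $\cN\to\cN'$ that pulls the Liouville form back to $\alpha$. Since $\omega$ is non-degenerate, the matrix $(\partial c_j/\partial z^k)$ is invertible, and this morphism is an isomorphism. All these constructions are natural, which proves (1).

\emph{Step 3: proof of (2).} In the presence of $h^0$, the coordinates on $\F$ can be chosen of $h^0$-weight $0$ or $1$, since averaging preserves this weight. The form $\omega_v$ has $h^0$-weight $1$. Give the momentum of a coordinate of weight $w$ the weight $1-w$. Then the equations $\eta_a=\alpha_a$ are homogeneous. So (1) identifies metric $n$-fold vector bundles with symplectic $[n]$-manifolds $\cN$ that are vector bundles over an $[n]$-manifold $\M$, with $\omega$ of $h^0$-weight $1$.

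Let $\beta$ be the contraction of $\omega$ with the Euler vector field of $h^0$. As in Step 2, $\delta\beta=\omega$, and $\beta$ contains only differentials of coordinates on $\M$. It thus defines a canonical vector bundle morphism $\cN\to T^*[n]\M$, which is invertible because $\omega$ is non-degenerate. Conversely, every $T^*[n]\M$ is of the required kind.

The metric bundle is therefore $(T^*[n]\M)(\Lambda_{\un{n-1}})$. Over $p\in\M(\Lambda_{\un{n-1}})$, the momentum of $y^a$ takes a value in $\Lambda_{\un{n-1}}^{n-|y^a|}$. A point $p+\theta_n\lambda$ of $\M(\Lambda_{\un n})$ has $\lambda(y^a)\in\Lambda_{\un{n-1}}^{|y^a|-1}$. Evaluating the Liouville form on $\lambda$ pairs these spaces perfectly.
\end{proof}

\section{Graded Poisson manifolds and linear Poisson structures}\label{sec_poisson}

A \textbf{Poisson bracket of degree $-n$} is a biderivation of $\A$ of degree $-n$ that makes $\A$ a graded Lie algebra when $f$ is given the degree $|f|-n$. Thus
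\begin{gather*}
\{f,g\}=-(-1)^{(|f|-n)(|g|-n)}\{g,f\},\\
\{f,gg'\}=\{f,g\}g'+(-1)^{(|f|-n)|g|}g\{f,g'\}.
\end{gather*}
A \textbf{Poisson $[n]$-manifold} is an $[n]$-manifold with such a bracket.

An \textbf{orientation} of a signed set $K$ is a choice of sign for $\theta_K$. We write $\int_K$ for the coefficient of $\theta_K$.

\begin{definition}
A \textbf{linear Poisson structure of degree $-n$} on a tower consists of a Poisson structure $\pi_K$ on $E^K$, for each oriented $K$ with $\deg K=n$, such that
\begin{enumerate}
\item[(P1)] $\pi_K$ is linear with respect to each vector bundle structure, that is, the bracket has weight $-1$ under each $h^i$;
\item[(P2)] $\pi_K$ is natural under bijections and changes sign with the orientation;
\item[(P3)] if $i\in K_+$, $j\in K_-$ and $\theta_K=\theta_i\theta_j\theta_{K\sm ij}$, then $\tau_{ij}^*\{\phi,\psi\}=\{\tau_{ij}^*\phi,\tau_{ij}^*\psi\}_T$ for all local functions $\phi,\psi$ invariant under the maps $h^i_th^j_{1/t}$.
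\end{enumerate}
A \textbf{linear Poisson structure} on a symmetric $n$-fold vector bundle is a Poisson structure $\pi$ satisfying (P1) and $\sigma_*\pi=\sgn(\sigma)\pi$ for $\sigma\in S_n$. In both cases, morphisms are required to be Poisson maps.
\end{definition}

Condition (P1) is taken from \cite{GR09}. For $n=2$, the second notion is the one studied in \cite{JL18}.

\begin{theorem}\label{thm_poisson}
\begin{enumerate}
\item For each $n\in\Z$, the category of $\Z$-graded manifolds with a Poisson bracket of degree $-n$ is equivalent to that of towers with a linear Poisson structure of degree $-n$.
\item For each $n\geq1$, the category of Poisson $[n]$-manifolds is equivalent to that of symmetric $n$-fold vector bundles with a linear Poisson structure.
\end{enumerate}
In both cases, non-degenerate brackets correspond to symplectic structures.
\end{theorem}

We extend points, derivations and biderivations to $\Lambda_K\otimes\A$, treating $\Lambda_K$ as constants and using the Koszul sign rule. An element $F$ of degree $\deg K$ defines a function on $E^K$,
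\[
\la F\ra_K(p)=\int_Kp(F).
\]
These functions include the coordinates, since $\la\theta_{K\sm I}\,y^a\ra_K=\pm y^a_I$.

\begin{lemma}\label{lem_test}
Let $c$ be a function of degree $m-d_1-\cdots-d_r$ on $\M$. Suppose that $\la\theta_{A_1}\cdots\theta_{A_r}c\ra_K=0$ for all $K$ of degree $m$ and all disjoint $A_s\subseteq K$ with $\deg A_s=d_s$. Then $c=0$. If $\M$ is an N-manifold and all $d_s\geq0$, it suffices to consider positive $K$.
\end{lemma}
\begin{proof}
If $c\neq0$, then $c_S\neq0$ for some $S$, by Lemma \ref{lem_functions}. On an N-manifold $S$ can be taken positive, by Corollary \ref{cor_key}. Take $K=S\sqcup A_1\sqcup\cdots\sqcup A_r$ with the $A_s$ pure. The given function is then $\pm c_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_poisson}]
We prove both parts at once. In part (2) only positive sets occur, and (P3) is to be ignored.

Take a biderivation of $\A$ of degree $-n$, and let $\deg K=n$. For $F\in\Lambda_K\otimes\A$ of degree $n$, the map $X_F(p)=p\circ\{F,\cdot\}$ is a tangent vector at $p$, and $X_F\la G\ra_K=\la\{F,G\}\ra_K$. The same holds in the other argument. So there is a unique contravariant $2$-tensor on $E^K$ with
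\begin{equation}\label{eq_trans}
\{\la F\ra_K,\la G\ra_K\}=\la\{F,G\}\ra_K .
\end{equation}

\emph{From graded to classical.} If the bracket on $\A$ is Poisson, then the elements of degree $n$ in $\Lambda_K\otimes\A$ form an ordinary Lie algebra. Hence \eqref{eq_trans} is a Poisson structure. Let $\gamma\in G_K$ be invertible, with $\gamma\theta_K=\chi\theta_K$. Then $\gamma^*\la F\ra_K=\chi\la\gamma^{-1}F\ra_K$, so $\{\gamma^*\phi,\gamma^*\psi\}=\chi\,\gamma^*\{\phi,\psi\}$. This gives (P1) and (P2).

Put $K'=K\sm ij$. For $F\in\Lambda_{K'}\otimes\A$ we have
\begin{equation}\label{eq_tau}
\tau_{ij}^*\la F\ra_K=\la F\ra_{K'}\dot{\ },\qquad\tau_{ij}^*\la\theta_i\theta_jF\ra_K=\la F\ra_{K'}.
\end{equation}
So (P3) holds for these two kinds of functions. Along $C_{ij}$, their differentials span those of all invariant functions, so (P3) holds in general.

\emph{From classical to graded.} Let a linear Poisson structure be given. Fix two coordinates $y^a,y^b$, and disjoint pure sets $A,B$ of degrees $n-|y^a|$ and $n-|y^b|$. For $S$ of degree $|y^a|+|y^b|-n$, put $K=A\sqcup B\sqcup S$ and $\theta_K=\theta_A\theta_B\theta_S$. Define
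\[
F^\tp_S=\{\la\theta_Ay^a\ra_K,\la\theta_By^b\ra_K\}\,\theta_S .
\]
By (P1) this is a multilinear map on $E^S$. By (P2) it is independent of the orientation of $S$ and natural under bijections. By (P3) and \eqref{eq_tau} it satisfies \eqref{eq_top}. Lemma \ref{lem_functions}, or Corollary \ref{cor_key}, gives a function $c^{ab}$ with these components. In part (2) we put $c^{ab}=0$ if its degree is negative. There is a unique biderivation of degree $-n$ on the chart with
\[
\{\theta_Ay^a,\theta_By^b\}=\theta_A\theta_B\,c^{ab}\qquad\text{for all }a,b.
\]

We claim that \eqref{eq_trans} holds for the given Poisson structures. It suffices to take $F=\theta_Ay^a$ and $G=\theta_By^b$, now with arbitrary $A,B\subseteq K$ of the right degrees. If $A$ and $B$ meet, the right side is zero, and the left side is zero because it has a negative weight. If they are disjoint and pure, the claim holds by construction and (P2). Otherwise $A$ or $B$ contains a positive $i$ and a negative $j$. Then both sides have weight $0$ under $h^i$ and $h^j$. By (P3) and \eqref{eq_tau}, the claim reduces to the one for $K\sm ij$, and we conclude by induction.

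Since $\pi_K$ is Poisson, \eqref{eq_trans} and Lemma \ref{lem_test}, with $m=n$ and $d_s=n-|y^{a_s}|$, show that the bracket is graded skew-symmetric on coordinates. Hence it is graded skew-symmetric, and its Jacobiator is a derivation in each argument. The Jacobiator vanishes on coordinates by the same lemma, so it is zero.

The lemma also shows that \eqref{eq_trans} determines the bracket, so the local brackets glue. Applied to $\mu^*\{y^a,y^b\}-\{\mu^*y^a,\mu^*y^b\}$, it shows that a morphism $\mu$ is Poisson if and only if the induced maps on the $E^K$ are.

Finally, by homogeneity $\pi_K$ is non-degenerate if and only if it is so along $M$. There $\{y^a_I,y^b_J\}$ vanishes unless $J=K\sm I$, in which case it equals $\pm\{y^a,y^b\}|_M$. This proves the last claim.
\end{proof}

\section{Homological vector fields, shifts and flips}\label{sec_Q}

\subsection{Shifts on towers}
\begin{definition}
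A \textbf{shift} on a tower consists of sections $s_j\colon E^K\to E^{K\sqcup j}$ of the projection, for each $K$ and each new negative index $j$. They are required to be natural under injections, to commute with $h^k_t$ for $k\in K$, and to satisfy $s_j\circ\tau_{kl}=\tau_{kl}\circ Ts_j$. The shift is \textbf{flat} if $s_j\circ s_k=s_k\circ s_j$ as maps $E^K\to E^{K\sqcup j\sqcup k}$.
\end{definition}

\begin{theorem}\label{thm_shift}
The category of $\Z$-graded manifolds with a homological vector field is equivalent to the category of towers with a flat shift.
\end{theorem}
\begin{proof}
A vector field $\Q$ of degree $1$ defines the shift $s_j(p)=p+\theta_j\,p\circ\Q$. Conversely, write a shift in a chart as $s_j(p)(y^a)=p(y^a)+\theta_jF^a_K(p)$. The axioms say exactly that $F^a$ is a function of degree $|y^a|+1$ on the tower. By Lemma \ref{lem_functions} the shift comes from a unique $\Q$. The same lemma shows that a morphism commutes with the shifts if and only if it relates the vector fields. Lastly,
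\[
s_k(s_j(p))=p+(\theta_j+\theta_k)\,p\circ\Q+\theta_k\theta_j\,p\circ\Q^2,
\]
which is symmetric in $j,k$ for all $p$ if and only if $\Q^2=0$.
\end{proof}

\subsection{Flips on symmetric $n$-fold vector bundles}
Shifts use negative indices and infinitely many bundles. We now describe Lie $n$-algebroids in terms of the single bundle $E$.

Let $K$ be a positive set with $n+1$ elements. For $p\in E^K$, write $p_i$ for its projection to $E^{K\sm i}\simeq E$. The $p_i$ embed $E^K$ in $P=\prod_{i\in K}E^{K\sm i}$. We put
\[
V=TP|_{E^K}=\{(v_i)_{i\in K}\mid v_i\in T_{p_i}E^{K\sm i}\text{ for some }p\in E^K\}\subseteq(TE)^{n+1}.
\]
The monoid $G_K$ acts on $V$. Permutations act by their tangent maps. The element $h^k_t$ acts by $Th^k_t$ on $v_i$ for $i\neq k$, and multiplies $v_k$ by $t$.

Let $i\neq j$, and let $e\in E^{K\sm i}$ have the same projection to $E^{K\sm ij}$ as $p$. Transposing $i$ and $j$ sends $e$ to a point $e'\in E^{K\sm j}$. Let $v_i$ and $v_j$ be the vertical lifts of $e$ at $p_i$ and of $e'$ at $p_j$, in the two vector bundles over $E^{K\sm ij}$. Put $v_k=0$ otherwise. We let $N_p\subseteq V_p$ be the span of all these vectors. We will see that $N$ is a vector subbundle of $V\to E^K$.

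\begin{definition}\label{def_flip}
A \textbf{flip} on a symmetric $n$-fold vector bundle $E$ is a $G_K$-invariant affine subbundle $\Pi\subseteq V$ over $E^K$, modelled on $N$. A morphism of bundles with flips is a morphism $\Phi$ with $(T\Phi)^{n+1}(\Pi)\subseteq\Pi'$.

Let $L$ have $n+2$ elements, and let $\Pi_i\subseteq\prod_{j\neq i}TE^{L\sm ij}$ be the copy of $\Pi$ indexed by $L\sm i$. The flip is \textbf{integrable} if for each $p\in E^L$ there are elements $w_{ij}\in TTE^{L\sm ij}$, $i\neq j$, over the projections of $p$, such that
\[
w_{ji}=\kappa(w_{ij})\qquad\text{and}\qquad(w_{ij})_{j\neq i}\in T\Pi_i\quad\text{for all }i\in L.
\]
\end{definition}

\begin{theorem}\label{thm_flip}
For each $n\geq1$, the category of Lie $n$-algebroids is equivalent to the category of symmetric $n$-fold vector bundles with an integrable flip.
\end{theorem}

We use the following elementary fact twice.

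\begin{lemma}\label{lem_syz}
Let $K$ be a positive set and $\alpha_i\in\Lambda^d_{K\sm i}$ for $i\in K$. Then $\sum_i\theta_i\alpha_i=0$ if and only if $\alpha_i=\sum_{j\neq i}\theta_j\beta_{ij}$ for some $\beta_{ij}=\beta_{ji}\in\Lambda^{d-1}_{K\sm ij}$.
\end{lemma}
\begin{proof}
The condition is sufficient because the $\theta_i$ anticommute. For each $J\subseteq K$ with $\#J=d+1$, the coefficient of $\theta_J$ gives one linear equation with coefficients $\pm1$. Its unknowns are the coefficients of $\theta_{J\sm i}$ in $\alpha_i$, for $i\in J$. Its solutions are spanned by those with two non-zero entries, which have the form $\alpha_i=\theta_j\beta$, $\alpha_j=\theta_i\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flip}]
By Theorem \ref{thm_HJ} we may assume that $E=\M(\Lambda_{\un n})$.

\emph{Flips are vector fields of degree $1$.} For $v\in V_p$, the map $\Sigma(v)=\sum_i\theta_iv_i\colon\A\to\Lambda_K$ is a derivation of degree $1$ along $p$, because $\theta_ip_i=\theta_ip$. Every such derivation arises in this way, since its values on the coordinates lie in $\sum_i\theta_i\Lambda_{K\sm i}$. The generators of $N_p$ are the vectors $v_i=\theta_j\lambda$, $v_j=\theta_i\lambda$, where $e=\pr_{K\sm ij}(p)+\theta_j\lambda$. Lemma \ref{lem_syz}, applied to each coordinate, gives $\ker\Sigma=N$. So $N$ is a subbundle, and $V/N$ is the bundle of derivations of degree $1$. Moreover $\Sigma(\gamma v)=\gamma\circ\Sigma(v)$ for $\gamma\in G_K$.

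A flip is therefore a smooth equivariant family of derivations $q_p$ of degree $1$ along the points $p\in E^K$. Any vector field $\Q$ of degree $1$ gives such a family, and so the flip
\begin{equation}\label{eq_flip}
\Pi=\Bigl\{v\in V\ \Big|\ \sum_i\theta_iv_i=p\circ\Q\Bigr\}.
\end{equation}
Conversely, given a flip and a coordinate $y$, the map $p\mapsto q_p(y)$ is equivariant and has degree $|y|+1\leq\#K$. By Corollary \ref{cor_key} it equals $p\mapsto p(\Q y)$ for a unique function $\Q y$. This defines $\Q$ on the chart, with $q_p=p\circ\Q$. By uniqueness these local vector fields glue.

The map induced by a morphism $\mu$ sends $\Pi$ into $\Pi'$ if and only if $p\circ\Q\circ\mu^*=p\circ\mu^*\circ\Q'$ for all $p$. By Corollary \ref{cor_key}, this is equivalent to $\Q\mu^*=\mu^*\Q'$.

\emph{Integrability is $\Q^2=0$.} Fix $p\in E^L$ and a chart. Write $w_{ij}=(p_{ij},a_{ji};a_{ij},b_{ij})$, where $(p_{ij},a_{ji})$ is the base point in $TE^{L\sm ij}$. This notation builds in the condition $w_{ji}=\kappa(w_{ij})$, except for the equation $b_{ij}=b_{ji}$.

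The family $(w_{ij})_j$ is tangent to the copy of $V$ if and only if the $a_{ij}$ are the projections of one vector $a_i\in T_{p_i}E^{L\sm i}$. The base point of this family lies in $\Pi_i$ if and only if $\sum_j\theta_ja_j(y)=p(\Q y)$ modulo $\theta_i$, for each coordinate $y$. Both sides have degree less than $\#L$. So this holds for all $i$ if and only if
\begin{equation}\label{eq_1}
\sum_j\theta_ja_j=p\circ\Q .
\end{equation}
Differentiating \eqref{eq_flip}, we find that the family is then tangent to $\Pi_i$ if and only if
\begin{equation}\label{eq_2}
\sum_{j\neq i}\theta_jb_{ij}(y)=a_i(\Q y)\qquad\text{for each coordinate }y.
\end{equation}

Equation \eqref{eq_1} always has solutions, and each solution satisfies
\[
\sum_i\theta_ia_i(\Q y)=p(\Q^2y).
\]
By Lemma \ref{lem_syz}, \eqref{eq_2} has a solution with $b_{ij}=b_{ji}$ if and only if $p(\Q^2y)=0$ for all $y$. The degree of $\Q^2y$ is at most $\#L$. By Corollary \ref{cor_key}, the flip is thus integrable if and only if $\Q^2=0$.
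\end{proof}

\begin{example}
In a chart, $\Pi$ is cut out of $V$ by the equations
\[
\sum_{s=0}^d(-1)^s\,v_{j_s}\bigl(y_{J\sm j_s}\bigr)=(\Q y)_J(p),\qquad J=\{j_0<\cdots<j_d\},\quad d=|y|.
\]
For a Lie algebroid $A$ with anchor $\rho$ we have $p=(a_0,a_1)\in A\times_MA$, with $v_0\in T_{a_1}A$ and $v_1\in T_{a_0}A$. The equations for $d=0$ say that $v_i$ projects to $\rho(a_i)\in TM$. Those for $d=1$ say that $v_0(\ell_\xi)-v_1(\ell_\xi)=\mathrm d_A\xi(a_0,a_1)$, where $\ell_\xi$ is the linear function of $\xi\in\Gamma(A^*)$. This is Li-Bland's relation $\Pi_A$, as described in \cite[Appendix B]{JL15}. For $A=TM$ it is the graph of $\kappa$.
\end{example}

\subsection{Flips versus VB-Courant algebroids}\label{sec_nogo}
For $n=2$, Theorem \ref{thm_flip} and \cite{JL15} show that integrable flips are equivalent to VB-Courant algebroids. The latter are linear Courant algebroid structures on the metric double vector bundle. Their anchor is linear and induces the anchor of the Lie $2$-algebroid on the side.

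One might hope for the same in all degrees. Let $D$ be the metric $n$-fold vector bundle of a Lie $n$-algebroid, and let $D\to Y$ be the vector bundle that carries the metric. By a \textbf{linear anchor} we mean a morphism of $n$-fold vector bundles $D\to TY$ over $Y$ that restricts to the anchor $D^{\{n-1\}}\to TM$ of the Lie $n$-algebroid.

\begin{proposition}
Let $n\geq3$ and $\dim M>0$, and regard $T[1]M$ as a Lie $n$-algebroid. No linear anchor on its metric $n$-fold vector bundle is invariant under all diffeomorphisms of $M$. In particular, for $n\geq3$ there is no natural way to equip $D\to Y$ with a Courant algebroid structure with a linear anchor.
\end{proposition}
\begin{proof}
Since $n-1\neq1$, a linear anchor restricts on the face $\{1,n-1\}$ to a morphism of double vector bundles $TM\times_MTM\to TTM$. This morphism is the identity on both sides, so it is a linear connection on $TM$. A diffeomorphism that agrees with the identity at some point to first order, but not to second order, preserves no linear connection.
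\end{proof}

\section{Poisson Lie $n$-algebroids and coisotropic flips}\label{sec_PQ}

A vector field $\Q$ of degree $1$ is \textbf{compatible} with a Poisson bracket of degree $-n$ if
\[
\Delta(f,g):=\Q\{f,g\}-\{\Q f,g\}-(-1)^{|f|-n}\{f,\Q g\}=0 .
\]
A \textbf{Poisson Lie $n$-algebroid} is a Poisson $[n]$-manifold with a compatible homological vector field. It is \textbf{symplectic} if the bracket is non-degenerate.

Let $E$ be a symmetric $n$-fold vector bundle with a linear Poisson structure $\pi$, and let $\#K=n+1$. We orient $K\sm i$ by $\theta_K=\theta_i\theta_{K\sm i}$. Then $P=\prod_iE^{K\sm i}$ carries the product Poisson structure $\pi\times(-\pi)\times\pi\times\cdots$, and $TP$ carries its tangent lift.

\begin{theorem}\label{thm_PQ}
\begin{enumerate}
\item The category of $\Z$-graded manifolds with a Poisson bracket of degree $-n$ and a compatible homological vector field is equivalent to the category of towers with a linear Poisson structure of degree $-n$ and a flat shift, such that $s_j(E^K)\subseteq E^{K\sqcup j}$ is coisotropic whenever $\deg K=n+1$.
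\item The category of Poisson Lie $n$-algebroids is equivalent to the category of symmetric $n$-fold vector bundles with a linear Poisson structure and an integrable flip that is coisotropic in $TP$.
\item The symplectic Lie $n$-algebroids correspond to the case where $E$ is symplectic and the flip is Lagrangian.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorems \ref{thm_poisson}, \ref{thm_shift} and \ref{thm_flip}, only the compatibility has to be translated. Let $\deg K=n+1$, and let $F,G\in\Lambda_K\otimes\A$ have degree $n$. Then $\Delta(F,G)=\Q\{F,G\}-\{\Q F,G\}-\{F,\Q G\}$. For $F=\alpha f$ and $G=\beta g$ this equals $\pm\alpha\beta\,\Delta(f,g)$. Since $\Delta$ is a biderivation, Lemma \ref{lem_test} with $m=n+1$ shows that $\Q$ is compatible if and only if
\begin{equation}\label{eq_defect}
\la\Delta(F,G)\ra_K=0\qquad\text{for all such }K,F,G.
\end{equation}
On an $[n]$-manifold it suffices to take $K$ positive.

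(1) Orient $K'=K\sqcup j$ by $\theta_j\theta_K$, and put $c_F=\la F-\theta_j\Q F\ra_{K'}$. At a point $p+\theta_jq$ this function has the value $\int_K(q(F)-p(\Q F))$. So the $c_F$ cut out $s_j(E^K)$, and their differentials span its conormal bundle. By \eqref{eq_trans},
\[
\{c_F,c_G\}=c_{\{F,G\}}+\la\Delta(F,G)\ra_K .
\]
Hence coisotropy is equivalent to \eqref{eq_defect}.

(2) Let $F_i$ be $F$ with $\theta_i$ set to zero, and consider the function $\Phi_F=\sum_i\la F_i\ra_{K\sm i}$ on $P$. By \eqref{eq_trans}, $\{\Phi_F,\Phi_G\}=\Phi_{\{F,G\}}$. The Hamiltonian vector field of $\Phi_F$ has the components $p_i\circ\{F_i,\cdot\}$. It is therefore tangent to $E^K$, where it equals $X_F(p)=p\circ\{F,\cdot\}$.

On $V$ we have $\dot\Phi_F(v)=\int_K\sum_i\theta_iv_i(F)$. Let $H_F$ be any extension of $\la\Q F\ra_K$ from $E^K$ to $P$. By \eqref{eq_flip}, $\Pi$ is cut out by the functions $c_F=\dot\Phi_F-H_F$ and the pullbacks of the functions $u$ on $P$ that vanish on $E^K$. Their differentials span the conormal bundle of $\Pi$.

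We have $\{u,u'\}_T=0$, and $\{c_F,u\}_T=X_Fu=0$ on $\Pi$. Finally, on $\Pi$,
\begin{align*}
\{c_F,c_G\}_T&=\dot\Phi_{\{F,G\}}-X_FH_G+X_GH_F\\
&=\la\Q\{F,G\}-\{F,\Q G\}+\{G,\Q F\}\ra_K=\la\Delta(F,G)\ra_K ,
\end{align*}
because $\{G,\Q F\}=-\{\Q F,G\}$ for $G$ of degree $n$. Since $\Pi$ projects onto $E^K$, it is coisotropic if and only if \eqref{eq_defect} holds.

(3) Let $r_d$ be the number of coordinates of degree $d$. Then
\[
\dim E^K=\sum_dr_d\binom{n+1}{d},\qquad\operatorname{rank}(V/N)=\sum_dr_d\binom{n+1}{d+1}.
\]
In the symplectic case $r_d=r_{n-d}$, so these two numbers are equal. Since $V$ has rank $\dim P$, we get $\dim\Pi=\dim P=\frac12\dim TP$. Hence $\Pi$ is coisotropic if and only if it is Lagrangian.
\end{proof}

\end{document}
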